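\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\title{Gromov width of the disk cotangent bundle of ellipsoids in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gromov width of the disk cotangent bundle of every ellipsoid in $\R^{n+1}$, $n\ge 2$, extending the theorem of Ferreira, Ramos and Vicente on spheroids in $\R^3$. The width depends only on the three shortest axes and equals the Hofer--Zehnder capacity. The proof rests on a circle action that commutes with the geodesic flow.
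\end{abstract}

\section{Introduction}

Gromov's nonsqueezing theorem \cite{Gr} shows that volume alone does not decide which balls fit in a symplectic manifold. Let $B^{2n}(a)=\{z\in\C^n\mid \pi|z|^2\le a\}$, with the standard form $\omega_0$. The Gromov width $c_{Gr}(X)$ of a symplectic manifold $X$ of dimension $2n$ is the supremum of the numbers $a$ for which $B^{2n}(a)$ embeds symplectically into $X$. It is bounded above by the Hofer--Zehnder capacity $c_{HZ}(X)$, see \cite{HZ}. The latter is the supremum of $\max H$ over all \emph{admissible} $H$, that is, compactly supported functions $H\ge0$ which equal their maximum on a nonempty open set and have no nonconstant periodic orbit of period at most $1$.

We are interested in the disk cotangent bundle $D^*Q=\{\xi\in T^*Q\mid \|\xi\|<1\}$ of a Riemannian manifold $Q$, with the form $\omega_{can}=\sum dp_i\wedge dq_i$. Ferreira and Ramos \cite{FR} found its Gromov width for the round two-sphere, and Ferreira, Ramos and Vicente \cite{FRV} did so for the ellipsoids of revolution in $\R^3$. In this article we remove both the symmetry assumption and the restriction on the dimension.

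For $0<a_0\le a_1\le\dots\le a_n$, let
\[
\E(a_0,\dots,a_n)=\left\{x\in\R^{n+1}\ \middle|\ \frac{x_0^2}{a_0^2}+\dots+\frac{x_n^2}{a_n^2}=1\right\},
\]
with the induced metric. Two lengths enter the answer:
\begin{align*}
\ell&=\text{the perimeter of the ellipse }\E(a_0,a_1),\\
\alpha&=4\operatorname{dist}\big((0,a_1,0),(0,0,a_2)\big),
\end{align*}
where $\operatorname{dist}$ is the intrinsic distance on the surface $\E(a_0,a_1,a_2)$. We write $w=\min\{2\ell,\alpha\}$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and all $0<a_0\le\dots\le a_n$,
\[
c_{Gr}\big(D^*\E(a_0,\dots,a_n)\big)=c_{HZ}\big(D^*\E(a_0,\dots,a_n)\big)=\min\{2\ell,\alpha\}.
\]
\end{theorem}

\begin{rmk}
Lemma \ref{lem:surface} expresses $\alpha$ as the minimum of an explicit convex function of one variable. For a spheroid with semi-axes $1,1,c$ and $c\ge1$, we have $2\ell=4\pi$ and $\alpha$ is the length of a meridian. For $c\le1$ the triangle inequality gives $\alpha\le2\ell$, and $\alpha$ is $2\pi$ or the number $\alpha(c)$ of \cite{FRV}, according as $c\ge 1/2$ or $c<1/2$. These are the four cases in the main theorem of \cite{FRV}.
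\end{rmk}

Since the axes $a_3,\dots,a_n$ play no role, the result extends to many hypersurfaces that are not ellipsoids.

\begin{cor}\label{cor:convex}
Let $S\subset\R^{n+1}$ be a smooth closed convex hypersurface which encloses $\E(a_0,a_1,a_2,\dots,a_2)$ and lies in the solid cylinder $\{\sum_{i=0}^2x_i^2/a_i^2\le1\}$. Then $c_{Gr}(D^*S)=c_{HZ}(D^*S)=w$.
\end{cor}

The closest earlier work besides \cite{FRV} is that of Bimmermann and Sohn \cite{BS}. They computed $c_{HZ}$ for all ellipsoids in $\R^3$ as the minimum of $2\ell$ and the length of a shortest closed geodesic of index three, and they noted that this length equals $\alpha$. So for $n=2$ the value of $c_{HZ}$ in Theorem \ref{thm:main} is theirs. Their lower bound comes from billiards and does not produce a ball. In higher dimensions the Gromov width was known for the round sphere, see \cite[\S6.3]{KS}. Bro\'ci\'c and Cant \cite{BC} studied ellipsoids whose semi-axes take two values $a\le1$ and $1$. They proved that $c_{Gr}=2\pi a$ if $a$ occurs four times and that $c_{Gr}\le4\pi a$ if it occurs twice. Their estimate for open books also gives $c_{Gr}\le2\ell$ in general. What is new in Theorem \ref{thm:main} is the optimal ball, already for triaxial ellipsoids in $\R^3$, and the matching upper bound in all dimensions. Our proof does not rely on these earlier computations.

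\subsection{A hidden circle action}

We identify $\E=\E(a_0,\dots,a_n)$ with the unit sphere by $x_i=a_iq_i$, so that $D^*\E$ is a subset of
\[
T^*S^n=\{(q,p)\in\R^{n+1}\times\R^{n+1}\mid |q|=1,\ q\cdot p=0\}.
\]
The norm of the ellipsoid is denoted by $\|\xi\|$. The round metric gives the Hamiltonian $\mu_0=2\pi|p|$, which generates a free action of $\R/\Z$ on the complement $\dot T^*S^n$ of the zero section.

By a \emph{homogeneous map} we mean the time-one map of a smooth time-dependent Hamiltonian on $\dot T^*S^n$ that is positively homogeneous of degree one in $p$. These maps form a group. Cutting off the Hamiltonian yields a symplectomorphism of $T^*S^n$ which is the identity near the zero section and agrees with the given map outside an arbitrarily small neighborhood of it. In this way homogeneous maps give symplectomorphisms between neighborhoods of the zero section.

For the next three statements we assume that $a_0<\dots<a_n$. The geodesic flow of $\E$ then has classical action variables $A_1,\dots,A_n$, recalled in Section \ref{sec:sep}. Their singularities cancel in the sum.

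\begin{theorem}\label{thm:circle}
The function $\mu=A_1+\dots+A_n$ is smooth on $\dot T^*S^n$, and there is a homogeneous map $\psi$ with $\mu\circ\psi=\mu_0$. The Hamiltonian generating $\psi$ can be chosen invariant under the reflection $(q_0,p_0)\mapsto(-q_0,-p_0)$.
\end{theorem}

We will show that $D^*\E$ contains $\{\mu+A_1<w\}$. A rearrangement on the orbit space of $\mu$ then compares this set with a ball, which gives the lower bound.

\begin{prop}\label{prop:ball}
For every $a<w$ there is a symplectic embedding $B^{2n}(a)\hookrightarrow D^*\E$.
\end{prop}

For the upper bound we use two unbounded domains that play the role of the symplectic cylinder. For $k=1,2$, let
\[
Z_k(r)=\{(q,p)\in T^*S^n\mid 2\pi|(q_0,\dots,q_k)\wedge(p_0,\dots,p_k)|<r\}.
\]

\begin{prop}\label{prop:cyl}
$D^*\E$ embeds symplectically into $Z_1(\ell)$, and into $Z_2(r)$ for every $r>\alpha$.
\end{prop}

The last ingredient does not involve the ellipsoid.

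\begin{prop}\label{prop:HZ}
$c_{HZ}(Z_1(r))\le2r$ and $c_{HZ}(Z_2(r))\le r$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the axes are distinct, Propositions \ref{prop:ball}, \ref{prop:cyl} and \ref{prop:HZ} give
\[
w\le c_{Gr}(D^*\E)\le c_{HZ}(D^*\E)\le\min\{2\ell,\alpha\}=w.
\]
Changing each axis by a factor between $(1+\epsilon)^{-1}$ and $1+\epsilon$ changes all lengths, and hence $w$ and both capacities, by at most such a factor. The general case follows by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
If a smooth closed convex hypersurface $S_1$ lies strictly inside another one $S_2$, the nearest point projection $S_2\to S_1$ is a $1$-Lipschitz diffeomorphism. Its cotangent lift embeds $D^*S_1$ into $D^*S_2$. For small $\epsilon>0$ and large $R$, the hypersurface $S$ lies strictly between $(1-\epsilon)\E(a_0,a_1,a_2,\dots,a_2)$ and $(1+\epsilon)\E(a_0,a_1,a_2,R,\dots,R)$. Now apply Theorem \ref{thm:main}.
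\end{proof}

\noindent{\bf Structure of the paper:} Section \ref{sec:actions} studies the action variables and proves Theorem \ref{thm:circle}. Section \ref{sec:emb} constructs the embeddings of Propositions \ref{prop:ball} and \ref{prop:cyl}. Section \ref{sec:GW} deduces Proposition \ref{prop:HZ} from a count of rational curves. We use the convention $\iota_{X_H}\omega=-dH$, and we call a flow $1$-periodic if its time-one map is the identity.

\section{Circle actions in the cotangent bundles of ellipsoids}\label{sec:actions}

In this section and the next the axes are distinct, and $b_i=a_i^2$.

\subsection{Separation of variables}\label{sec:sep}

We recall Jacobi's integration of the geodesic flow, in the form given by Moser \cite{Mo}. Using the metric, write a covector $\xi\neq0$ as $(x,y)$ with $x\in\E$ and $y\in T_x\E$. Put
\[
B(\lambda)=\prod_{i=0}^n(\lambda-b_i),\qquad \langle x,y\rangle_\lambda=\sum_{i=0}^n\frac{x_iy_i}{\lambda-b_i}.
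\]
The ellipsoidal coordinates $\lambda_j\in[b_{j-1},b_j]$, $1\le j\le n$, are defined by
\[
1+\langle x,x\rangle_\lambda=\frac{\lambda\prod_j(\lambda-\lambda_j)}{B(\lambda)}.
\]
They are orthogonal coordinates on the part of $\E$ in each open orthant, and $x_i=0$ exactly when some $\lambda_j$ equals $b_i$. Taking residues gives $\partial x_i/\partial\lambda_j=x_i/(2(\lambda_j-b_i))$, so the conjugate momenta are $\eta_j=\frac12\langle x,y\rangle_{\lambda_j}$. The rational function
\[
\Phi(\lambda)=(1+\langle x,x\rangle_\lambda)\langle y,y\rangle_\lambda-\langle x,y\rangle_\lambda^2
\]
has at most simple poles, vanishes at $0$ and is asymptotic to $\|\xi\|^2/\lambda$. Hence
\begin{equation}\label{eq:sep}
\Phi(\lambda)=\frac{\lambda P(\lambda)}{B(\lambda)},\qquad \eta_j^2=-\frac14\Phi(\lambda_j),
\end{equation}
where $P$ is a polynomial of degree $n-1$ with leading coefficient $\|\xi\|^2$. The coefficients of $P$ are smooth functions of $\xi$, and they Poisson commute \cite{Mo}.

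By \eqref{eq:sep}, the numbers $P(\lambda_j)$ alternate in sign for generic $\xi$. By continuity, for every $\xi$ the roots $\kappa_1\le\dots\le\kappa_{n-1}$ of $P$ are real and satisfy
\begin{equation}\label{eq:interlace}
b_{j-1}\le\lambda_j\le\kappa_j\le\lambda_{j+1}\le b_{j+1}.
\end{equation}
Set $\kappa_0=b_0$ and $\kappa_n=b_n$. Then $\lambda_j$ lies in the \emph{band}
\[
\Lambda_j=[\max\{b_{j-1},\kappa_{j-1}\},\min\{b_j,\kappa_j\}].
\]
The function $\Phi$ is negative inside the bands and positive in the gaps between them. The action variables are
\[
A_j=2\int_{\Lambda_j}\sqrt{-\Phi(\lambda)}\,d\lambda,\qquad j=1,\dots,n.
\]
We also need a smooth substitute for $A_1$. A \emph{cutoff} is a smooth function $\chi\colon[b_0,b_1]\to[0,1]$ equal to $1$ near $b_0$ and to $0$ near $b_1$. For a cutoff $\chi$, let
\[
A^\chi=2\int_{\Lambda_1}\chi(\lambda)\sqrt{-\Phi(\lambda)}\,d\lambda.
\]
All these functions are homogeneous of degree one and depend only on $P$.

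We call $\xi$ \emph{regular} if $PB$ has simple roots. The regular covectors form an open dense set. For regular $\xi$ the bands are disjoint, and the real curve $\nu^2=-\lambda P(\lambda)B(\lambda)$ has a smooth oval $O_j$ over $\Lambda_j$. The points
\[
c_j=\big(\lambda_j,\ B(\lambda_j)\langle x,y\rangle_{\lambda_j}\big)\in O_j
\]
depend smoothly on regular $\xi$, even on the coordinate hyperplanes, because the $\lambda_j$ are distinct and the second entry is a polynomial in $x,y,\lambda_j$. Put $\eta=\nu/(2B)$ and orient $O_j$ so that $\eta\,d\lambda\ge0$. Then $A_j=2\oint_{O_j}\eta\,d\lambda$.

Let $\mathcal P$ be the space of real polynomials of degree at most $n-1$. When $P$ varies in the direction $R\in\mathcal P$, the derivative of $\eta\,d\lambda$ is $R\sigma$, where $\sigma=-\lambda\,d\lambda/(4\nu)$. The form $\sigma$ is smooth and nowhere zero on each oval. So the derivatives of the actions in the direction $R$ are
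\begin{equation}\label{eq:dA}
\partial_RA_j=2\oint_{O_j}R\sigma,\qquad \partial_RA^\chi=2\oint_{O_1}\chi R\sigma.
\end{equation}
If $G$ is a smooth function of $P$, a regular trajectory of $X_G$ of duration $T$ traces paths $c_j$ in the ovals, and
\begin{equation}\label{eq:jacobi}
\sum_{j=1}^n\int_{c_j}R\sigma=T\,\partial_RG\qquad\text{for all }R\in\mathcal P.
\end{equation}
Indeed, where all $x_i$ and $\eta_j$ are nonzero, $(\lambda_1,\dots,\lambda_n,P)$ are local coordinates. There $\dot\lambda_j=\partial G/\partial\eta_j$, and the chain rule gives $\sum_j(\partial_R\eta_j)\dot\lambda_j=\partial_RG$. This is the identity $\sum_j(R\sigma)(\dot c_j)=\partial_RG$, which extends by continuity to all regular covectors.

We will use \eqref{eq:jacobi} together with the following observation.

\begin{lemma}\label{lem:sign}
Let $\xi$ be regular. For each $j$, let $\mathsf m_j$ be a finite measure on $\Lambda_j$ which is either nonnegative or nonpositive. If $\sum_j\int R\,d\mathsf m_j=0$ for all $R\in\mathcal P$, then every $\mathsf m_j$ vanishes.
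\end{lemma}

\begin{proof}
By placing at most one root in each of the $n-1$ gaps, we find $R\in\mathcal P$ which has no zero on the bands and has the sign of $\mathsf m_j$ on $\Lambda_j$.
\end{proof}

A path in $O_j$ is homotopic with fixed endpoints to a monotone or constant one. So integrating $R\sigma$ along it amounts to integrating $R$ against a measure as in Lemma \ref{lem:sign}. This measure vanishes only if the path is a contractible loop.

\subsection{The sum of the actions}

\begin{lemma}\label{lem:flows}\
\begin{enumerate}[label=(\alph*)]
\item The functions $\mu$ and $A^\chi$ are smooth on $\dot T^*S^n$, and $A_1$ is smooth on $\{\kappa_1<b_1\}$.
\item The flow of $\mu$ is $1$-periodic, and so is that of $A_1$ on $\{\kappa_1<b_1\}$.
\item Along a regular trajectory of $A^\chi$, distinct zeros of $x_0$ are at least $1/2$ apart in time.
\end{enumerate}
\end{lemma}

\begin{proof}
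(a) On $\C\setminus[b_0,b_n]$, the function $\Phi/\lambda$ has the holomorphic square root
\[
h(\lambda)=\frac{\|\xi\|}{\sqrt{(\lambda-b_0)(\lambda-b_n)}}\prod_{j=1}^{n-1}\sqrt{\frac{\lambda-\kappa_j}{\lambda-b_j}},\qquad h(\lambda)\sim\frac{\|\xi\|}{\lambda}\ \text{ as }\lambda\to\infty.
\]
On the real axis, the $j$-th factor of the product is imaginary in the gap between $\kappa_j$ and $b_j$, and positive outside it. So $h$ has no jump across the gaps, and on every band its boundary values from above and below are $-i|h|$ and $i|h|$. If $\Gamma$ is a positively oriented contour around $[b_0,b_n]$ in the right half-plane, it follows that
\begin{equation}\label{eq:contour}
\mu=\frac1i\oint_\Gamma\sqrt\lambda\,h(\lambda)\,d\lambda.
\end{equation}
The right side is smooth in $\xi$.

Near a covector with $\kappa_1\ge b_1$, the polynomial $P$ has no zero on the support of $\chi$, so $A^\chi$ is smooth. Where $\kappa_1<b_1$, the root $\kappa_1$ is simple by \eqref{eq:interlace}, hence smooth. There $-\Phi=\frac{\kappa_1-\lambda}{\lambda-b_0}F^2$, with $F(\lambda,\xi)$ smooth and positive for $\lambda$ near $[b_0,\kappa_1]$. Therefore
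\[
A^\chi=2(\kappa_1-b_0)\int_0^1\sqrt{\frac{1-t}{t}}\,(\chi F)\big(b_0+t(\kappa_1-b_0),\xi\big)\,dt
\]
is smooth. The same formula without $\chi$ applies to $A_1$.

(b) Follow a regular trajectory of $\mu$ for time $1/2$. By \eqref{eq:dA} and \eqref{eq:jacobi},
\[
\sum_j\Big(\int_{c_j}R\sigma-\oint_{O_j}R\sigma\Big)=0\qquad\text{for all }R\in\mathcal P.
\]
By Lemma \ref{lem:sign}, every path $c_j$ is closed. Off the coordinate hyperplanes, the points $c_j$ determine $\xi$ up to a product of reflections in these hyperplanes. Such a product is an involution commuting with the flow. Hence the time-one map is the identity on a dense set, and thus everywhere. The proof for $A_1$ is the same, with only $O_1$ subtracted.

(c) Suppose that $x_0$ vanishes at times $0$ and $T$, with $0<T<1/2$. Then $c_1$ is a loop based at $(b_0,0)$, of some degree $d\in\Z$, and
\[
\oint_{O_1}(d-2T\chi)R\sigma+\sum_{j\ge2}\int_{c_j}R\sigma=0\qquad\text{for all }R\in\mathcal P.
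\]
Since $0\le 2T\chi<1$, the function $d-2T\chi$ does not change sign. It is nonzero near $b_0$, which contradicts Lemma \ref{lem:sign}.
\end{proof}

To pass from $\mu$ to $\mu_0$ we use an averaging argument for families of periodic flows that goes back to Weinstein \cite{We}.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
For $\tau\in[0,1]$, consider the ellipsoid with squared semi-axes $1-\tau+\tau b_i$, identified with $S^n$ as before. Define $\mu_\tau$ by \eqref{eq:contour}, using one contour for all $\tau$. This is a smooth family of homogeneous Hamiltonians with $\mu_1=\mu$. At $\tau=0$ we have $h=|p|/(\lambda-1)$, so we recover $\mu_0=2\pi|p|$. For $\tau>0$ the axes are distinct. Hence all the flows $\varphi_\tau^t$ of the $\mu_\tau$ are $1$-periodic.

Write $\dot\mu_\tau=\partial_\tau\mu_\tau$. The derivative in $\tau$ of the time-one map is the Hamiltonian vector field of $\int_0^1\dot\mu_\tau\circ\varphi_\tau^t\,dt$. So this function is locally constant, and it vanishes by homogeneity. Let
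\[
g_\tau=\int_0^1t\,\dot\mu_\tau\circ\varphi_\tau^t\,dt.
\]
Integration by parts gives $dg_\tau(X_{\mu_\tau})=\dot\mu_\tau$, that is, $\dot\mu_\tau+d\mu_\tau(X_{g_\tau})=0$. The isotopy $\psi_\tau$ generated by $g_\tau$ therefore satisfies $\mu_\tau\circ\psi_\tau=\mu_0$. The functions $g_\tau$ are homogeneous and invariant under the reflection, since the $\mu_\tau$ are. Take $\psi=\psi_1$.
\end{proof}

We record a second formula for $\mu$. Let $\|\xi\|=1$. Subtracting $\lambda^{-1/2}$ from the integrand in \eqref{eq:contour} does not change the integral, and makes the integrand $O(|\lambda|^{-3/2})$ at infinity. Deforming $\Gamma$ onto the two sides of the negative axis, we obtain
\begin{equation}\label{eq:negative}
\mu=2\int_{-\infty}^0\Big(|\lambda|^{-1/2}-\sqrt{-\Phi(\lambda)}\Big)\,d\lambda.
\end{equation}

\subsection{Reduction to the three shortest axes}\label{sec:three}

We first consider the surface $\E(a_0,a_1,a_2)$. Here $P$ has a single root $\kappa\in[b_0,b_2]$. Where $\lambda_1<b_1$, equation \eqref{eq:sep} amounts to Liouville's formula
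\begin{equation}\label{eq:liouville}
\kappa=\lambda_1\cos^2\beta+\lambda_2\sin^2\beta,
\end{equation}
where $\beta$ is the angle between $y$ and the curve $\{\lambda_1=\text{const}\}$, see \cite[\S3.5]{Kl}. Put
\[
f(\lambda)=\left|\frac{\lambda}{(\lambda-b_0)(\lambda-b_1)(\lambda-b_2)}\right|^{1/2}.
\]
On unit covectors, $\mu$ and $A_1$ take the values
\begin{align*}
m(\kappa)&=2\int_{-\infty}^0\Big(|\lambda|^{-1/2}-f(\lambda)\sqrt{\kappa-\lambda}\Big)\,d\lambda,\\
s(\kappa)&=2\int_{b_0}^{\min\{\kappa,b_1\}}f(\lambda)\sqrt{\kappa-\lambda}\,d\lambda.
\end{align*}
These functions are continuous, $m$ is strictly decreasing and $s$ is strictly increasing. An ellipse with squared semi-axes $b<b'$ has perimeter $2\int_b^{b'}\sqrt{\lambda/((\lambda-b)(b'-\lambda))}\,d\lambda$. From the definition of the actions we see that $m(b_i)$ is the perimeter of the section $\{x_i=0\}$, and that $s(b_0)=0$ and $s(b_2)=m(b_2)=\ell$. Let $W=m+s$.

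\begin{lemma}\label{lem:surface}
The restriction of $W$ to $[b_0,b_1]$ is strictly convex. It attains its minimum at a point $\kappa_*<b_1$, and $W(\kappa_*)=\alpha$. Moreover $\min_{[b_0,b_2]}W=w$.
\end{lemma}

\begin{proof}
For $\kappa\in(b_0,b_2)\setminus\{b_1\}$ we have
\[
W'(\kappa)=\int_{b_0}^{\min\{\kappa,b_1\}}\frac{f(\lambda)\,d\lambda}{\sqrt{\kappa-\lambda}}-\int_{-\infty}^0\frac{f(\lambda)\,d\lambda}{\sqrt{\kappa-\lambda}}.
\]
The second integral is bounded and decreasing in $\kappa$. For $\kappa<b_1$, the substitution $\lambda=b_0+t(\kappa-b_0)$ turns the first one into
\[
\int_0^1\sqrt{\frac{\lambda}{(b_1-\lambda)(b_2-\lambda)}}\,\frac{dt}{\sqrt{t(1-t)}},
\]
which increases to $+\infty$ as $\kappa\to b_1$. This proves the convexity and shows that $\kappa_*<b_1$.

The function $\kappa\mapsto\kappa/(\kappa-\lambda)$ decreases if $\lambda>0$ and increases if $\lambda<0$. So $\sqrt\kappa\,W'(\kappa)$ is decreasing on $(b_1,b_2)$, and the minimum of $W$ on $[b_1,b_2]$ is attained at an endpoint. As $W(b_2)=2\ell$, it remains to prove that $W(\kappa_*)=\alpha$.

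The points $v_2=(0,0,a_2)$ and $v_1=(0,a_1,0)$ have coordinates $(\lambda_1,\lambda_2)=(b_0,b_1)$ and $(b_0,b_2)$. Take a shortest geodesic from $v_2$ to $v_1$. Replacing each $x_i$ by $|x_i|$ preserves its length, so we may assume that it lies in the closed positive octant. If it touches a coordinate plane between its endpoints, then it is tangent to that plane and hence contained in it. In that case it is a quarter of the ellipse $\{x_0=0\}$, of length $W(b_0)/4$. Otherwise it leaves $v_2$ transversally to $\{x_0=0\}$ and $\{x_1=0\}$, so $b_0<\kappa<b_1$ by \eqref{eq:liouville}. In the open octant $\dot\lambda_j$ is a positive multiple of $\eta_j$, and vanishes only when $\lambda_j=\kappa$. Thus $\lambda_2$ increases from $b_1$ to $b_2$, while $\lambda_1$ goes from $b_0$ to $\kappa$ and back. The length is
\[
\int\eta_1\,d\lambda_1+\eta_2\,d\lambda_2=\tfrac12A_1+\tfrac14A_2=\tfrac14W(\kappa).
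\]
In both cases $\alpha\ge W(\kappa_*)$.

If $\kappa_*=b_0$, the quarter ellipse gives the reverse inequality. Otherwise $W'(\kappa_*)=0$. Since $2A_1+A_2=\|\xi\|W(\kappa)$, the flow of $2A_1+A_2$ on $\{\kappa=\kappa_*\}$ is then the geodesic flow with speed $W(\kappa_*)$. By \eqref{eq:liouville}, this set contains a covector over $v_2$. Follow it for time $1/4$. By \eqref{eq:dA}, \eqref{eq:jacobi} and Lemma \ref{lem:sign}, the point $c_1$ makes a full turn and $c_2$ makes half a turn, from $(b_1,0)$ to $(b_2,0)$. So the geodesic ends at $\pm v_1$, and by symmetry $\alpha\le W(\kappa_*)$.
\end{proof}

We now return to arbitrary $n$.

\begin{prop}\label{prop:min}
We have $\mu+A_1\ge w\|\xi\|$ on $\dot T^*S^n$. For every $\epsilon>0$ there is a cutoff $\chi$ with $\mu+A^\chi\ge(w-\epsilon)\|\xi\|$.
\end{prop}

\begin{proof}
Let $\|\xi\|=1$. On $(-\infty,0)$ and inside $\Lambda_1$ we can write $-\Phi=f^2N$, where
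\[
N(\lambda)=(\kappa_1-\lambda)\prod_{j=2}^{n-1}r_j,\qquad r_j=\frac{\kappa_j-\lambda}{b_{j+1}-\lambda}.
\]
For $\lambda<\kappa_1$, the inequalities \eqref{eq:interlace} give $0<\frac{\kappa_1-\lambda}{b_{j+1}-\lambda}\le r_j\le1$. Hence
\begin{align*}
-N'&=\prod_jr_j+\sum_j\frac{\kappa_1-\lambda}{b_{j+1}-\lambda}(1-r_j)\prod_{i\ne j}r_i\\
&\le\Big(1+\sum_j(1-r_j)\Big)\prod_jr_j\le\prod_jr_j(2-r_j)\le1.
\end{align*}
So $N(\lambda)+\lambda$ is nondecreasing on $(-\infty,\kappa_1]$. Let $\kappa\in[b_0,\kappa_1]\subset[b_0,b_2]$ be its value at $b_0$. Then $N\le\kappa-\lambda$ for $\lambda<0$, so $\mu\ge m(\kappa)$ by \eqref{eq:negative}. Also $N\ge\kappa-\lambda$ on $[b_0,\kappa]$, so $A_1\ge s(\kappa)$. Therefore $\mu+A_1\ge W(\kappa)\ge w$.

Now take a sequence of cutoffs increasing to $1$ on $[b_0,b_1)$. By monotone convergence, the open sets $\{\mu+A^\chi>w-\epsilon\}$ form an increasing cover of the compact set $\{\|\xi\|=1\}$. So one of them contains it.
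\end{proof}

\section{Symplectic embeddings}\label{sec:emb}

Write $q=(q_0,q')$ and $p=(p_0,p')$, and define
\[
J=2\pi|q'\wedge p'|,\qquad I=\mu_0-J.
\]
Thus $J$ is the total angular momentum about the $q_0$-axis, and $0\le I\le\mu_0$. Let $\G=\{\mu_0=1\}/S^1$ be the space of oriented great circles, with its reduced symplectic form. It is closed and simply connected. A function $\rho$ on $\G$ lifts to the homogeneous Hamiltonian $\mu_0\rho$, whose flow preserves $\mu_0$ and covers the flow of $\rho$. So every Hamiltonian diffeomorphism of $\G$ lifts to a homogeneous map preserving $\mu_0$.

\subsection{A model for the ball}

The following lemma is a variant of a result of Karshon and Tolman \cite{KT}. We will use it again in Section \ref{sec:GW}.

\begin{lemma}\label{lem:KT}
Let a compact Lie group act unitarily on $\C^N$, with quadratic moment map $\mathfrak m_0$. Let it also act on a contractible symplectic manifold $U$ with moment map $\mathfrak m$, and let $o$ be a fixed point with $\mathfrak m(o)=0$ and $T_oU\cong\C^N$ as a symplectic representation. Suppose that $\Omega\subset\C^N$ is open and that $\mathfrak m^{-1}([0,1]\cdot\mathfrak m_0(z))$ is compact for every $z\in\Omega$. Then $\Omega$ embeds symplectically into $U$.
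\end{lemma}

\begin{proof}
Let $\iota_0$ be an equivariant Darboux chart at $o$. Choose an invariant primitive $\vartheta$ of the symplectic form which is the radial one near the origin of this chart. Let $Z$ be its Liouville vector field and $\varphi_t$ the flow of $Z$. For each component $g$ of $\mathfrak m$, invariance gives $d(\vartheta(X_g))=dg$. Hence $Zg=\vartheta(X_g)=g$, and $\mathfrak m\circ\varphi_t=e^t\mathfrak m$. For $z\in\Omega$ and large $t$, set
\[
\iota(z)=\varphi_t\big(\iota_0(e^{-t/2}z)\big).
\]
The trajectory exists up to time $t$ because it stays in $\mathfrak m^{-1}([0,1]\cdot\mathfrak m_0(z))$. The result does not depend on $t$, and the formula shows that $\iota$ is injective and symplectic.
\end{proof}

For $n=2$, the next statement can be read off from the toric description of the punctured sphere in \cite{FR,FRV}. As in those papers we add a potential that keeps trajectories away from a pole. We choose it so that the resulting circle action is explicit.

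\begin{lemma}\label{lem:model}
If $a<b$, then $B^{2n}(a)$ embeds symplectically into $\{\mu_0+I<b\}\subset T^*S^n$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<b-a$. On $U=T^*(S^n\setminus\{q_0=-1\})$ consider the smooth functions
\[
H=4\mu_0^2+\frac{2\epsilon^2}{1+q_0},\qquad E=\sqrt H-\sqrt{J^2+\epsilon^2}.
\]
We have $E\ge2\mu_0-J-\epsilon=\mu_0+I-\epsilon$. Since $J\le\mu_0$, we also have $E\ge\frac12\sqrt H-\epsilon$, so $E$ is proper.

We claim that the flow of $E$ is $1$-periodic. Every covector is tangent to a great two-sphere through the poles, and the cotangent bundle of such a sphere is invariant by symmetry. So we may assume that $n=2$. Write $q_0=\cos r$ and $t=\sin^2(r/2)$. Then
\[
H=16\pi^2p_r^2+\frac{J^2}{t}+\frac{J^2+\epsilon^2}{1-t}.
\]
Consider a Liouville torus of $(H,J)$ with $J>0$, on which $t$ oscillates between $t_-$ and $t_+$. Taking residues at $0$, $1$ and $\infty$, we find
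\[
\oint p_r\,dr=\frac1{2\pi}\int_{t_-}^{t_+}\frac{\sqrt{Ht(1-t)-J^2-\epsilon^2t}}{t(1-t)}\,dt=\frac12\Big(\sqrt H-J-\sqrt{J^2+\epsilon^2}\Big).
\]
So $E=2\oint p_r\,dr+J$ is an integer combination of action variables. The claim follows because these tori are dense.

Near the zero covector $o$ over the pole $q_0=1$, the Taylor expansion of $E$ begins with $\pi\big(\frac{\epsilon}{8\pi}|q'|^2+\frac{8\pi}{\epsilon}|p'|^2\big)$. So the circle acts on $T_oU$ as it does on $\C^n$ with moment map $\pi|z|^2$. Apply Lemma \ref{lem:KT}. The embedding constructed there satisfies $E\circ\iota=\pi|z|^2$, so it maps $B^{2n}(a)$ into $\{E\le a\}\subset\{\mu_0+I<b\}$.
\end{proof}

\subsection{Rearrangement on the space of great circles}

Our aim is now to compare $A^\chi$ with $I$. Let
\[
\zeta=q_0-ip_0/|p|,\qquad C=\{\zeta=0\}\subset\dot T^*S^n,\qquad\theta=\frac{\arg\zeta}{2\pi}.
\]
The flow of $\mu_0$ multiplies $\zeta$ by $e^{2\pi it}$, and a direct computation gives $J=\mu_0\sqrt{1-|\zeta|^2}$. We say that a smooth homogeneous Hamiltonian $K\ge0$ which vanishes on $C$ \emph{winds slowly} if there is a constant $c$ such that
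\begin{equation}\label{eq:slow}
\int_\gamma d\theta\le T+c
\end{equation}
for every trajectory $\gamma\colon[0,T]\to\dot T^*S^n\setminus C$ of $X_K$. Note that $C$ consists of minima of $K$, so its complement is invariant.

\begin{lemma}\label{lem:slow}
For every cutoff $\chi$, the Hamiltonian $A^\chi\circ\psi$ winds slowly.
\end{lemma}

\begin{proof}
On $C$ the function $\Phi$ has no pole at $b_0$, so $\kappa_1=b_0$ and $A^\chi=0$. Off $C$, we have $x_0=0$ exactly when $\theta\in\frac14+\frac12\Z$. By Lemma \ref{lem:flows}(c), this happens at most $2T+1$ times along a regular trajectory of $A^\chi$ of duration $T$. So \eqref{eq:slow} holds with $c=1$ for regular trajectories of $A^\chi$, and by density for all of them.

The set $C$ is the fixed set of the reflection in Theorem \ref{thm:circle}, so the vector fields $X_{g_\tau}$ generating $\psi_\tau$ are tangent to it. The functions $\zeta$ and $d\zeta(X_{g_\tau})$ descend to the compact unit cotangent bundle. Both vanish on $C$, and $\zeta$ does so transversally. Hence $|d\zeta(X_{g_\tau})|\le c'|\zeta|$ for some constant $c'$, and $d\theta(X_{g_\tau})$ is bounded. By Stokes' theorem, $\int_{\psi\circ\gamma}d\theta-\int_\gamma d\theta$ is bounded independently of the path $\gamma$. Since $\psi$ takes trajectories of $A^\chi\circ\psi$ to those of $A^\chi$, the lemma follows.
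\end{proof}

The next proposition converts the bound on the winding into an inequality between Hamiltonians. Constructing embeddings by following a Liouville flow away from a symplectic hypersurface is an idea of Biran \cite{Bi} and Opshtein \cite{Op}. See also Edtmair \cite{Ed} for embeddings obtained from bounds on return times.

\begin{prop}\label{prop:rearr}
Suppose that $K$ winds slowly, commutes with $\mu_0$ and satisfies $K\le\mu_0$. Then for every $\epsilon>0$ there is a homogeneous map $\phi$ with $\mu_0\circ\phi=\mu_0$ and $K\circ\phi\le I+\epsilon\mu_0$.
\end{prop}

\begin{proof}
The functions $\rho=K/\mu_0$ and $u=J/\mu_0$ descend to $\G$ and take values in $[0,1]$. The image of $C$ in $\G$ is $\Sigma=\{u=1\}$. It suffices to find a Hamiltonian diffeomorphism $\phi$ of $\G$ with
\begin{equation}\label{eq:goal}
\rho\circ\phi\le1-u+\epsilon.
\end{equation}

Let $\vartheta_{can}$ be the tautological form. On $\{\mu_0=1\}\setminus C$, the form $\vartheta_{can}-d\theta$ is invariant and vanishes on $X_{\mu_0}$. So it descends to a primitive $\vartheta$ of the symplectic form on $\G\setminus\Sigma$. Its Liouville vector field $Z$ satisfies
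\[
Zg=\vartheta(X_g)=g-d\theta(X_{\mu_0g})
\]
for every function $g$. Since $\theta$ is invariant under rotations about the $q_0$-axis, $d\theta(X_J)=0$. Hence $Zu=u$ where $0<u<1$. Similarly $Z\rho=\rho-r$, where $r=d\theta(X_K)$ is a smooth function on $\G\setminus\Sigma$.

We improve $\vartheta$ by averaging. Let $\varphi_\rho^t$ be the flow of $X_\rho$, take $T>0$ with $c/T\le\epsilon$, and set
\[
F=\frac1T\int_0^T(T-t)\,r\circ\varphi_\rho^t\,dt.
\]
Integration by parts and \eqref{eq:slow} give
\[
r+dF(X_\rho)=\frac1T\int_0^Tr\circ\varphi_\rho^t\,dt\le1+\epsilon.
\]
Let $\tilde F$ be a smooth function which equals $F$ near $\{\rho\ge\epsilon\}$ and vanishes near $\Sigma$. Let $Z'$ be the Liouville vector field of $\vartheta-d\tilde F$. On $\{\rho\ge\epsilon\}$ we have $Z'\rho=\rho-r-dF(X_\rho)\ge\rho-1-\epsilon$. In terms of the positive function $v=1+\epsilon-\rho$, this says that
\begin{equation}\label{eq:v}
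Z'v\le v\quad\text{wherever }v\le1.
\end{equation}

Choose $\delta\in(0,1/2)$ such that $\tilde F=0$ and $v\ge1$ on $\{u\ge1-2\delta\}$. Then $Y=\{u\le1-\delta\}$ is a Liouville domain for both primitives, and they agree near $\partial Y$. Let $\varphi_t$ and $\varphi'_t$ be the flows of $Z$ and $Z'$ on the completion of $Y$. For $t\ge0$, the maps $\phi_t=\varphi'_{-t}\circ\varphi_t$ are symplectic, and they are the identity near $\partial Y$ and outside $Y$. So they define a symplectic isotopy of $\G$, which is Hamiltonian because $\G$ is simply connected. Fix $t_0>0$ with $e^{-t_0}\le\epsilon$ and let $\phi=\phi_{t_0}$.

Outside $Y$, inequality \eqref{eq:goal} holds because $\rho\le\epsilon$. Where $u\le\epsilon$, it holds because $\rho\le1$. Every other point has the form $z=\varphi_{-t}(y)$ with $y\in\partial Y$ and $0\le t\le t_0$. For such a point, $u(z)\le e^{-t}$ and $\phi(z)=\varphi'_{-t}(y)$. The function $t\mapsto e^tv(\varphi'_{-t}(y))$ is at least $1$ at $t=0$. By \eqref{eq:v}, its derivative is nonnegative whenever its value is at most $1$. So it never drops below $1$, and $v(\phi(z))\ge e^{-t}\ge u(z)$. This is \eqref{eq:goal}.
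\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Choose $\epsilon>0$ with $a<b:=(w-\epsilon)/(1+\epsilon)$, and take $\chi$ as in Proposition \ref{prop:min}. The function $A^\chi$ commutes with $\mu$, and $A^\chi\le\mu$. By Theorem \ref{thm:circle} and Lemma \ref{lem:slow}, we can apply Proposition \ref{prop:rearr} to $K=A^\chi\circ\psi$. We obtain
\[
(w-\epsilon)\,\|\psi(\phi(\xi))\|\le(\mu_0+K)(\phi(\xi))\le(1+\epsilon)(\mu_0+I)(\xi).
\]
So the homogeneous map $\psi\circ\phi$ gives a symplectic embedding of $\{\mu_0+I<b\}$ into $D^*\E$. By Lemma \ref{lem:model}, this domain contains a symplectic copy of $B^{2n}(a)$.
\end{proof}

\subsection{Embeddings into the domains $Z_k$}

The main step is the case $n=2$. It uses the familiar device of mapping disks into slit annuli, as in \cite{Tr}.

\begin{lemma}\label{lem:round}
For every $r>\alpha$ there is a homogeneous map of $\dot T^*S^2$ taking $D^*\E(a_0,a_1,a_2)$ into $\{\mu_0<r\}$.
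\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:three}. If $\kappa_*=b_0$, then $\mu<m(b_0)=\alpha$ on $D^*\E$, and $\psi^{-1}$ is the required map. So assume that $b_0<\kappa_*<b_1$. Put $m_*=m(\kappa_*)$ and $s_*=s(\kappa_*)$. Then $0<s_*<m_*$ and $\alpha=m_*+s_*$. The space $\G$ is now a sphere of area $2$ with poles $\Sigma$. The value of $I/\mu_0$ at a point is the area of the smaller polar cap whose boundary passes through it.

\medskip\noindent\emph{Step 1.} We regard $\kappa\circ\psi$ as a function on $\G$. On the open set where it is less than $b_1$, let $\rho=(A_1/\mu)\circ\psi$. This is the strictly increasing function $s/m$ of $\kappa\circ\psi$, so it is a proper map to $[0,s(b_1)/m(b_1))$. By Lemma \ref{lem:flows}, it generates a circle action.

By \eqref{eq:liouville}, a local minimum of $\kappa$ with $\kappa<b_1$ has $\sin\beta=0$ and lies over a local minimum of $\lambda_1$, that is, over $\{x_0=0\}$. So the local minima of $\rho$ are the two points of $\Sigma$, where $\rho=0$. Each component of the domain of $\rho$ is a noncompact surface with a Hamiltonian circle action whose moment map is proper and attains its minimum. It is therefore symplectomorphic to a round disk on which $\rho=d\pi|z|^2$, where $d\ge1$ is the order of the generic stabilizer.

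Thus $\{\kappa\circ\psi\le\kappa_*\}$ consists of two closed round disks, each of area at most $s_*/m_*<1$. By Moser's argument, some Hamiltonian diffeomorphism of $\G$ maps two polar caps onto these disks and takes parallels to level curves of $\rho$. Let $\phi_1$ be its lift. Over the caps we have $I\le A_1\circ\psi\circ\phi_1$.

Let $X=(\psi\circ\phi_1)^{-1}(D^*\E)$ and $G=\mu_0+I$. We claim that every point of $X$ satisfies
\begin{equation}\label{eq:L}
G<2m_*\qquad\text{and}\qquad(\mu_0<m_*\ \text{ or }\ I<s_*).
\end{equation}
If its image in $D^*\E$ has $\kappa\ge\kappa_*$, then $\mu_0<m_*$ and $G\le2\mu_0<2m_*$. If the image has $\kappa\le\kappa_*$, then $I<s_*$ and $G<W(\kappa)\le W(b_0)$, by convexity. Estimating the perimeters $W(b_0)=m(b_0)$ and $m(b_1)$, we get
\[
W(b_0)\le2\pi a_2<8a_2\le2m(b_1)<2m_*.
\]
This proves \eqref{eq:L}.

\medskip\noindent\emph{Step 2.} On each of the two components of $\{J>0\}$, the functions $\mu_0$ and $I$ generate a torus action. It is free where $I>0$, and $X_I=0$ where $I=0$. So $G$ generates a free circle action. Its reduced space at level $G=1$ is an open round disk $\mathbb D$ of area $1/2$, on which $\tau:=I/G$ equals $\pi|z|^2$. Let $t_0=1-\alpha/(2m_*)\in(0,1/2)$. For $0<t\le t_0$, the annuli
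\[
\mathcal A(t)=\Big\{\frac{s_*(1-t)}{\alpha}<\tau<1-\frac{m_*(1-t)}{\alpha}\Big\}\subset\mathbb D
\]
increase with $t$, and $\mathcal A(t)$ has area $t$.

Fix $0<\epsilon<t_0$. There is a compactly supported Hamiltonian diffeomorphism of $\mathbb D$ which maps $\{\tau\le t-\epsilon\}$ into $\mathcal A(t)$ for all $t\in[\epsilon,t_0]$. To see this, subdivide $[0,t_0]$ with mesh less than $\epsilon/2$. After a ray is removed, the annuli become nested open rectangles. So for each positive subdivision point $t'$ we can choose a smooth closed disk in $\mathcal A(t')$ of area greater than $t'-\epsilon/2$, each disk lying in the interior of the next. By the theorems of Moser and Smale, a compactly supported Hamiltonian diffeomorphism maps the concentric round disks of the same areas onto these disks. It has the stated property.

Multiply its Hamiltonian by $G$ on both components of $\{J>0\}$, and extend by zero. This yields a homogeneous map $\phi_2$ preserving $G$. We claim that $\mu_0<\alpha+2m_*\epsilon$ on $\phi_2^{-1}(X)$, which proves the lemma.

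Suppose instead that $\phi_2(\xi)\in X$ and $\mu_0(\xi)\ge\alpha+2m_*\epsilon$. By \eqref{eq:L} we have $G(\xi)<2m_*$, and hence $J(\xi)=2\mu_0(\xi)-G(\xi)>0$. Put $t=1-\alpha/G(\xi)<t_0$. Then
\[
0\le\tau(\xi)=1-\mu_0(\xi)/G(\xi)\le t-\epsilon,
\]
so $\phi_2(\xi)$ lies over $\mathcal A(t)$. At $\phi_2(\xi)$ we therefore have $I=G\tau>s_*$ and $\mu_0=G(1-\tau)>m_*$. This contradicts \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyl}]
Let $k=1$ and $r=\ell$, or $k=2$ and $r>\alpha$. In both cases there is a symplectomorphism $\Psi$ of $T^*S^k$ which is the identity on $\{\mu_0<\delta\}$ for some $\delta>0$ and maps $D^*\E(a_0,\dots,a_k)$ into $\{\mu_0<r\}$. For $k=2$ we cut off the map of Lemma \ref{lem:round}. For $k=1$ we cut off the cotangent lift of an isotopy of the circle that leads to a constant speed parametrization of the ellipse.

The formula $q=(\sqrt{1-|v|^2}\,e,v)$, with $e\in S^k$ and $v$ in the open unit ball $\mathbb B\subset\R^{n-k}$, identifies $T^*S^k\times T^*\mathbb B$ with an open subset of $T^*S^n$. Let $J_k$ be the function defining $Z_k(r)$. On this open set $J_k$ equals $\mu_0$ of the first factor, and on its complement $J_k=0$. So $\Psi\times\mathrm{id}$ extends, by the identity on $\{J_k<\delta\}$, to a symplectomorphism of $T^*S^n$.

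Each slice $\{v=\text{const}\}$ of $\E$ is a copy of $\E(a_0,\dots,a_k)$ scaled by a factor at most $1$. Hence the first component of a covector in $D^*\E$ lies in $D^*\E(a_0,\dots,a_k)$. So our symplectomorphism maps $D^*\E$ into $Z_k(r)$.
\end{proof}

\section{An application of Gromov--Witten invariants}\label{sec:GW}

The upper bounds come from a method of Hofer and Viterbo \cite{HV}, in the general form due to Lu.

\begin{theorem}[{\cite[Proposition 1.7 and Theorem 1.13]{Lu}}]\label{thm:Lu}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension at least $4$, and let $D$ be a closed connected symplectic submanifold of codimension $2$. If the genus zero Gromov--Witten invariant $GW_A([pt],[D],[D])$ is nonzero for some $A\in H_2(M;\Z)$, then $c_{HZ}(M\setminus D)\le\omega(A)$.
\end{theorem}

Lu states the bound for compact domains with connected boundary that are disjoint from $D$. Complements of tubular neighborhoods of $D$ are such domains, and they exhaust $M\setminus D$.

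\begin{proof}[Proof of Proposition \ref{prop:HZ}]
By scaling we may take $r=1$. We must show that $c_{HZ}(Z_k(1))\le2/k$ for $k=1,2$.

\medskip\noindent\emph{Step 1: passing to Euclidean space.} Let $H$ be admissible on $Z_k(1)$. Choose a compactly supported function $g\colon[0,\infty)\to[0,1]$ with $g=1$ near $0$ and $|g'|\max H<1$. Then $H(\xi)g(\pi|z|^2)$ is admissible on $Z_k(1)\times\C$. Indeed, its flow follows that of $H$ with constant speed at most $1$ in the first factor, and makes less than one turn per unit time in the second. So $c_{HZ}(Z_k(1))\le c_{HZ}(Z_k(1)\times\C)$.

The map $(q,t)\mapsto e^tq$ induces a symplectic embedding of $T^*S^n\times T^*\R$ into $T^*\R^{n+1}=\C^{n+1}$ which preserves angular momentum. It sends $Z_k(1)\times\C$ into $Y_k\times\C^{n-k}$, where
\[
Y_k=\{z\in\C^{k+1}\mid 2\pi|\operatorname{Re}z\wedge\operatorname{Im}z|<1\}.
\]
Admissible functions have compact support, so it suffices to bound the capacity of bounded open subsets of $Y_k\times\C^{n-k}$.

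\medskip\noindent\emph{Step 2: a compactification.} Write $z\cdot z=\sum z_i^2$ and let
\[
V=\{([z:s:t],[s':t'])\in\CP^{k+2}\times\CP^1\mid z\cdot z=st,\ st'=s't\}.
\]
This is the blow-up of a smooth quadric along $\{s=t=0\}$. Denote the exceptional divisor by $\Delta$. We give $V$ the K\"ahler form $\omega_{FS}\oplus R\,\omega_{FS}$, where lines have $\omega_{FS}$-area $1$ and $R$ is large.

The group $SO(k+1)$ acts on $z$, and the circle acts on $(z,s,t,s',t')$ with weights $(1,2,0,2,0)$. The open set $U=\{t\ne0\}$ is a copy of $\C^{k+1}$ with coordinate $z/t$, on which $SO(k+1)\times S^1$ acts in the standard way. We normalize moment maps so that for $(\C^{k+1},\omega_0)$ we get $\mathfrak m_0=(2\pi\operatorname{Re}z\wedge\operatorname{Im}z,\ \pi|z|^2)$. The moment map of $V$ is then
\[
\mathfrak m=\left(\frac{2\operatorname{Re}z\wedge\operatorname{Im}z}{|z|^2+|s|^2+|t|^2},\ \frac{|z|^2+2|s|^2}{|z|^2+|s|^2+|t|^2}+\frac{2R|s'|^2}{|s'|^2+|t'|^2}\right).
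\]
On $\Delta$ we have $s=t=z\cdot z=0$, so the first component has norm $1$. On the rest of $V\setminus U$ we have $t'=0$, so the second component is at least $2R$. Thus, for $z$ in $\Omega=Y_k\cap\{\pi|z|^2<R\}$, the compact set $\mathfrak m^{-1}([0,1]\cdot\mathfrak m_0(z))$ is contained in $U$. By Lemma \ref{lem:KT}, $\Omega$ embeds symplectically into $U\subset V\setminus\Delta$.

Let $M=V\times\CP^{n-k}$, with the form $R\,\omega_{FS}$ on the second factor. Let $D$ be the product of a connected component of $\Delta$ with $\CP^{n-k}$. The second factor contains an open ball of capacity $R$. Hence any given bounded open subset of $Y_k\times\C^{n-k}$ embeds into $M\setminus D$ once $R$ is large enough.

\medskip\noindent\emph{Step 3: the curve count.} Consider the holomorphic projection $M\to\CP^1\times\CP^{n-k}$. Over $\{s't'\ne0\}$ it is a submersion whose fibers are smooth quadrics in $\CP^{k+1}$, and $\Delta\times\CP^{n-k}$ meets each of them in a hyperplane section. If $k=1$, let $A$ be the class of such a fiber, which is a conic. If $k=2$, let $A$ be the class of a line in such a fiber. In both cases $\omega(A)=2/k$ and $A\cdot D=1$.

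A genus zero stable map in class $A$ through a generic point has constant projection, so it lies in the fiber through that point. For $k=1$ it is this fiber. For $k=2$ it has degree one, so it is one of the two lines of the quadric surface through the point. These curves are embedded and have trivial normal bundle. So they are regular, and each counts with sign $+1$. By the divisor axiom, $GW_A([pt],[D],[D])>0$. Theorem \ref{thm:Lu} now gives $c_{HZ}(M\setminus D)\le2/k$ for every $R$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{FR} B. Ferreira and V. G. B. Ramos, Symplectic embeddings into disk cotangent bundles, arXiv:2110.02312.

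\bibitem{FRV} B. Ferreira, V. G. B. Ramos and A. Vicente, Gromov width of the disk cotangent bundle of spheres of revolution, arXiv:2301.08528.

\bibitem{BS} J. Bimmermann and B. Sohn, Hofer--Zehnder capacity as a geodesic selector, arXiv:2608.20177.

\bibitem{KS} A. Kislev and E. Shelukhin, Bounds on spectral norms and barcodes, \emph{Geom. Topol.} 25 (2021), 3257--3350.

\bibitem{BC} F. Bro\'ci\'c and D. Cant, Parametric Gromov width of Liouville domains, arXiv:2504.15207.

\bibitem{Mo} J. Moser, Geometry of quadrics and spectral theory, in \emph{The Chern Symposium 1979}, Springer, 1980, 147--188.

\bibitem{We} A. Weinstein, Fourier integral operators, quantization, and the spectra of Riemannian manifolds, in \emph{G\'eom\'etrie symplectique et physique math\'ematique}, CNRS, Paris, 1975, 289--298.

\bibitem{Kl} W. Klingenberg, \emph{Riemannian geometry}, 2nd ed., de Gruyter, 1995.

\bibitem{KT} Y. Karshon and S. Tolman, The Gromov width of complex Grassmannians, \emph{Algebr. Geom. Topol.} 5 (2005), 911--922.

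\bibitem{Bi} P. Biran, Lagrangian barriers and symplectic embeddings, \emph{Geom. Funct. Anal.} 11 (2001), 407--464.

\bibitem{Op} E. Opshtein, Singular polarizations and symplectic embeddings, arXiv:1011.6358.

\bibitem{Ed} O. Edtmair, Disk-like surfaces of section and symplectic capacities, arXiv:2206.07847.

\bibitem{Tr} L. Traynor, Symplectic packing constructions, \emph{J. Differential Geom.} 42 (1995), 411--429.

\bibitem{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in the presence of holomorphic spheres, \emph{Comm. Pure Appl. Math.} 45 (1992), 583--622.

\bibitem{Lu} G. Lu, Gromov--Witten invariants and pseudo symplectic capacities, \emph{Israel J. Math.} 156 (2006), 1--63; arXiv:math/0103195.

\end{thebibliography}
\end{document}
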